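\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{Mthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{spp}{The Second Pinching Problem}
\numberwithin{equation}{section}

\begin{document}

\title[The second pinching theorem]{A short proof of the second pinching theorem for minimal hypersurfaces in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chern conjecture; minimal hypersurface; Clifford torus; Peng--Terng invariant}
\subjclass[2020]{53C24; 53C42}

\begin{abstract}
By pairing the Simons equation with a cubic expression in the second
fundamental form, we obtain a short proof of the theorem of Lei, Xu
and Xu that a compact minimal hypersurface in $\mathbb{S}^{n+1}$ with
$0\leq S-n\leq\frac{n}{18}$ is a Clifford torus. Here $S$ is the
squared length of the second fundamental form. The proof can be
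checked by hand, treats all dimensions at once, and works on the
larger interval $0\leq S-n\leq\frac{n}{15}$.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about minimal submanifolds is how far a bound on
their curvature determines them. Let $M$ be a compact minimal
hypersurface in the unit sphere $\mathbb{S}^{n+1}$, let $h$ be its
second fundamental form, and put $S=|h|^2$. Throughout, $n\geq2$, and
hypersurfaces are immersed, connected and without boundary. The
subject begins with the following result of Simons \cite{S}, Lawson
\cite{L} and Chern--do Carmo--Kobayashi \cite{CDK}.

\begin{theorem}\label{first}
If a compact minimal hypersurface $M$ in $\mathbb{S}^{n+1}$ satisfies
$S\leq n$, then either $S\equiv0$, or $S\equiv n$ and the image of $M$
is a Clifford torus
$\mathbb{S}^{k}\big(\sqrt{k/n}\big)\times\mathbb{S}^{n-k}\big(\sqrt{(n-k)/n}\big)$,
$1\leq k\leq n-1$.
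\end{theorem}

Chern \cite{Chern,CDK} conjectured that, in each dimension, the
constant values that $S$ can take form a discrete set. Among
isoparametric examples the next value after $n$ is $2n$. This leads to
the following question, which is part of the stronger version of the
conjecture formulated by Xu--Xu \cite{XX}.

\begin{spp}
Suppose that a compact minimal hypersurface in $\mathbb{S}^{n+1}$
satisfies $n\leq S\leq2n$. Must $S\equiv n$ or $S\equiv2n$?
\end{spp}

For constant $S$, Peng--Terng \cite{PT1} found a gap of length
$\frac{1}{12n}$ above $n$. Yang--Cheng \cite{YC} enlarged it to
$\frac n3$, and Suh--Yang \cite{SY} to $\frac{3n}{7}$. The recent
papers of Chen \cite{Chen}, Cheng--Li--Wei--Yin \cite{CLWY} and
Li--Xu--Xu--Zhao \cite{LXXZ} reach $\frac{26n}{59}$, $\frac n2$ and
$\frac{3n}{5}$, respectively.

When $S$ is allowed to vary, a gap was obtained by Peng--Terng
\cite{PT2} for $n\leq5$ (see also Cheng--Ishikawa \cite{CI}), by
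Wei--Xu \cite{WX} for $n=6,7$, and by Zhang \cite{Z} for $n\leq8$.
Ding--Xin \cite{DX} were the first to cover all dimensions, with the
constant $\frac{n}{23}$ for $n\geq6$. Xu--Xu \cite{XX} raised the
constant to $\frac{n}{22}$, and Lei--Xu--Xu \cite{LXX} then proved the
following theorem.

\begin{theorem}\label{LXXthm}
A compact minimal hypersurface in $\mathbb{S}^{n+1}$ with
$0\leq S-n\leq\frac{n}{18}$ has $S\equiv n$ and is a Clifford torus.
\end{theorem}

This is still the best constant listed in the recent account
\cite{LXXZ}. The proof in \cite{LXX} follows the scheme of Ding--Xin.
It starts from a pointwise bound for the Peng--Terng invariant $A-2B$
that contains a cube root. That bound rests on four algebraic lemmas,
proved by computing large discriminants and a resultant. Its use
requires an estimate of $\int_M|\nabla h|^3$ and the tuning of three
auxiliary parameters, and the dimensions $3,4,5$ are quoted from three
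other papers.

We give a proof that needs none of these steps and yields slightly
more.

\begin{Mthm}
Let $M$ be a compact minimal hypersurface in $\mathbb{S}^{n+1}$,
$n\geq2$. If $0\leq S-n\leq\frac{n}{15}$, then $S\equiv n$ and $M$ is a
Clifford torus. In particular, Theorem \ref{LXXthm} holds.
\end{Mthm}

The idea is to pair the Simons equation $\Delta h=(n-S)h$ with the
tensor $h^3-\frac{f_3}{S}h^2$, where $f_m=\operatorname{tr}h^m$, and to
integrate by parts. Subtracting four times the resulting integrand
from $3(A-2B)$ leaves a quadratic form in $\nabla h$, which we bound
by the Cauchy--Schwarz inequality. The price is a term without
derivatives. It carries the small factor $S-n$, so the classical
formulas of Simons and Peng--Terng absorb it.

The method is adapted from the theory for constant $S$. There,
Yang--Cheng \cite{YC} introduced the functions $Sf_4-cf_3^2$ and used
$A+2B$ to control $\nabla f_3$. The device of choosing the multiple of
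$\Delta f_4$ so that $A$ and $B$ occur only through $A+2B$ appears in
the continuations \cite{CLWY,LXXZ} of their work. A weighted
Cauchy--Schwarz inequality for the components $h_{iik}$ with $k$ fixed
is also used in \cite{LXXZ}. What we add is the integral form suited
to variable $S$, in which the new terms containing $\nabla S$ go into
a square, together with the algebraic estimate of Lemma \ref{alg}.

\section{Formulas for minimal hypersurfaces in a sphere}

Everything in this section is known. Let $M$ be a compact minimal
hypersurface in $\mathbb{S}^{n+1}$. After passing to a double cover if
necessary, we fix a unit normal and regard $h$ as a symmetric
endomorphism of $TM$. All indices run from $1$ to $n$, and the volume
element is omitted from integrals. We write $h_{ijk}$ and $h_{ijkl}$
for the components of $\nabla h$ and $\nabla^2h$. By the Codazzi
equation, both are symmetric in $i,j,k$.

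At each point we use an orthonormal basis with
$h_{ij}=\lambda_i\delta_{ij}$. Thus $\sum_i\lambda_i=0$,
$\sum_i\lambda_i^2=S$ and $\sum_i\lambda_i^m=f_m$. Put
\[
A=\sum_{i,j,k}\lambda_i^2h_{ijk}^2,\qquad
B=\sum_{i,j,k}\lambda_i\lambda_jh_{ijk}^2,\qquad
C=\sum_{i,j,k}\lambda_ih_{ijk}^2,
\]
and
\begin{equation}\label{F}
F=\sum_{i,j}(\lambda_i-\lambda_j)^2(1+\lambda_i\lambda_j)^2
 =2\big[Sf_4-f_3^2-S(2S-n)\big].
\end{equation}

The Simons equation \cite{S} reads
\begin{equation}\label{simons}
\Delta h=(n-S)h,\qquad\text{whence}\qquad
\frac12\Delta S=|\nabla h|^2-S(S-n).
\end{equation}
In particular,
\begin{equation}\label{intsimons}
\int_MS(S-n)=\int_M|\nabla h|^2.
\end{equation}
We also quote two identities of Peng--Terng \cite{PT1,PT2}, which hold
on every compact minimal hypersurface in $\mathbb{S}^{n+1}$:
\begin{align}
\int_M|\nabla^2h|^2
&=\int_M\Big[(S-2n-3)|\nabla h|^2+3(A-2B)+\frac32|\nabla S|^2\Big],
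\label{PTa}\\
\int_M(A-2B)
&=\int_M\Big[Sf_4-f_3^2-S^2-\frac14|\nabla S|^2\Big].\notag
\end{align}
By \eqref{F} and \eqref{intsimons}, the second one can be written as
\begin{equation}\label{PTb}
\int_M(A-2B)=\int_M\Big[\frac12F+|\nabla h|^2-\frac14|\nabla S|^2\Big].
\end{equation}

The Ricci identity and the Gauss equation give
$h_{iijj}-h_{jjii}=(\lambda_i-\lambda_j)(1+\lambda_i\lambda_j)$. Hence
\[
|\nabla^2h|^2\geq3\sum_{i\neq j}h_{iijj}^2
\geq\frac34\sum_{i\neq j}(h_{iijj}-h_{jjii})^2=\frac34F.
\]
Inserting this and \eqref{PTb} into \eqref{PTa}, we find
\begin{equation}\label{lower}
\int_M(2n-S)|\nabla h|^2\leq\frac34\int_M\big(F+|\nabla S|^2\big).
\end{equation}

Finally, suppose that $n\leq S\leq n+\delta$ for a constant $\delta$.
Then $\Delta S\leq2|\nabla h|^2$ by \eqref{simons}, so
\begin{equation}\label{gradS}
\int_M|\nabla S|^2=\int_M(n+\delta-S)\Delta S
\leq2\int_M(n+\delta-S)|\nabla h|^2.
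\end{equation}

\section{An integral bound for the Peng--Terng invariant}

The following estimate takes the place of the pointwise bounds in
\cite{DX,LXX}. It requires no upper bound on $S$.

\begin{theorem}\label{key}
Let $M$ be a compact minimal hypersurface in $\mathbb{S}^{n+1}$ with
$S\geq n$. Then
\[
3\int_M(A-2B)\leq\int_M\bigg[\Big(\frac{13}{9}S-\frac{16}{15}\Big)|\nabla h|^2
+4(S-n)\Big(f_4-\frac{f_3^2}{S}\Big)\bigg].
\]
\end{theorem}

The proof uses one algebraic lemma.

\begin{lemma}\label{alg}
Let $\lambda_1,\dots,\lambda_n$ be real numbers with
$S=\sum_i\lambda_i^2>0$, and let $h_{ijk}$ be real numbers symmetric in
$i,j,k$. Put $f_m=\sum_i\lambda_i^m$ and
\[
a=\frac{f_3}{S},\qquad
\sigma_{ijk}=\lambda_i+\lambda_j+\lambda_k,\qquad
L_k=\sum_i\lambda_i(3\lambda_i-a)h_{iik}.
\]
Then
\[
\sum_{i,j,k}(8a\sigma_{ijk}-5\sigma_{ijk}^2)h_{ijk}^2+\frac4S\sum_kL_k^2
\leq\bigg[\frac{13}{3}S-\frac{16}{5}\Big(\frac{f_4}{S}-a^2\Big)\bigg]
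\sum_{i,j,k}h_{ijk}^2.
\]
\end{lemma}

\begin{proof}
Both sides are homogeneous of degree two in the $\lambda_i$, so we may
take $S=1$. Set
\[
\tau_{ijk}=5\sigma_{ijk}-4a,\qquad D=\frac{65}{3}-16f_4.
\]
Here $D>0$, because $f_4\leq1$. Since
$5(8a\sigma_{ijk}-5\sigma_{ijk}^2)=16a^2-\tau_{ijk}^2$, the assertion is
equivalent to
\[
20\sum_kL_k^2\leq\sum_{i,j,k}(\tau_{ijk}^2+D)h_{ijk}^2.
\]
We discard the terms with three distinct indices. It then suffices to
show, for each fixed $k$, that
\begin{equation}\label{fixedk}
20L_k^2\leq E_k:=3\sum_{i\neq k}(\tau_{iik}^2+D)h_{iik}^2
+(\tau_{kkk}^2+D)h_{kkk}^2.
\end{equation}

Write $w=\lambda_k^2\in[0,1]$, so that $\sum_{i\neq k}\lambda_i^2=1-w$.
We have
\[
10(3\lambda_i-a)=3\tau_{iik}-(15\lambda_k-2a),\qquad
10(3\lambda_k-a)=2\tau_{kkk}-2a.
\]
In $10L_k$ we use the first expression for the terms with $i\neq k$ and
the second for the term with $i=k$. Since
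$(p\tau+q)^2\leq(p^2+q^2/D)(\tau^2+D)$ for all real $p,q,\tau$, the
Cauchy--Schwarz inequality gives
\begin{align*}
100L_k^2
&\leq\bigg[\frac{1-w}{3}\Big(9+\frac{(15\lambda_k-2a)^2}{D}\Big)
+w\Big(4+\frac{4a^2}{D}\Big)\bigg]E_k\\
&=\Big(5+\frac{N}{3D}\Big)E_k,
\end{align*}
where
\[
N=(1-w)(225w-60a\lambda_k)+(4+8w)a^2+(2-w)(48f_4-65).
\]

It remains to check that $N\leq0$. By the Cauchy--Schwarz inequality,
$a^2\leq f_4$. For $i\neq k$ we have
$\lambda_i\lambda_k\geq-\frac12(\lambda_i^2+\lambda_k^2)\geq-\frac12$.
Therefore
\[
a^2\leq f_4\leq w^2+(1-w)^2,\qquad
a\lambda_k=w^2+\sum_{i\neq k}\lambda_i^2(\lambda_i\lambda_k)
\geq w^2-\frac{1-w}{2}.
\]
Substituting these bounds, we get
\begin{align*}
N&\leq(1-w)(30+195w-60w^2)+(100-40w)(1-2w+2w^2)-65(2-w)\\
&=-5w(4w^2-5w+2)\leq0,
\end{align*}
as the last quadratic has no real root. This proves \eqref{fixedk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
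We use the notation of Lemma \ref{alg} at each point of $M$. The
function $a=f_3/S$ is smooth, and we denote the components of its
gradient by $a_k$. Put
\[
V_k=\sum_i\lambda_i^2h_{iik}=\frac13\nabla_kf_3,\qquad
Z_k=\sum_i\lambda_ih_{iik}=\frac12\nabla_kS.
\]
Then $Sa_k=3V_k-2aZ_k$ and $L_k=3V_k-aZ_k$, so
\begin{equation}\label{square}
3Sa_kV_k=L_k^2-a^2Z_k^2\leq L_k^2.
\end{equation}

Consider the smooth tensor $Y=h^3-ah^2$. Its covariant derivative has
components
\[
Y_{ijk}=\big[\lambda_i^2+\lambda_i\lambda_j+\lambda_j^2
-a(\lambda_i+\lambda_j)\big]h_{ijk}-a_k\lambda_i^2\delta_{ij},
\]
and hence
\[
\langle\nabla Y,\nabla h\rangle=2A+B-2aC-\sum_ka_kV_k.
\]
The symmetry of $h_{ijk}$ gives $\sum\sigma_{ijk}h_{ijk}^2=3C$ and
$\sum\sigma_{ijk}^2h_{ijk}^2=3(A+2B)$. Also, \eqref{F} and $F\geq0$
give $f_4/S-a^2\geq2-n/S\geq1$. By \eqref{square} and Lemma \ref{alg},
\begin{align*}
3(A-2B)-4\langle\nabla Y,\nabla h\rangle
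&=8aC-5(A+2B)+4\sum_ka_kV_k\\
&\leq\frac13\bigg[\sum_{i,j,k}(8a\sigma_{ijk}-5\sigma_{ijk}^2)h_{ijk}^2
+\frac4S\sum_kL_k^2\bigg]\\
&\leq\Big(\frac{13}{9}S-\frac{16}{15}\Big)|\nabla h|^2.
\end{align*}
The theorem follows on integrating, because \eqref{simons} gives
\[
\int_M\langle\nabla Y,\nabla h\rangle=-\int_M\langle Y,\Delta h\rangle
=\int_M(S-n)\Big(f_4-\frac{f_3^2}{S}\Big).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

Theorem \ref{key} bounds $\int_MF$ from above, while \eqref{lower}
bounds it from below. We compare the two bounds.

\begin{proof}[Proof of Main Theorem]
Assume that $n\leq S\leq\frac{16}{15}n$, or equivalently that
$0\leq S-n\leq\frac{S}{16}$. By \eqref{F},
\[
4(S-n)\Big(f_4-\frac{f_3^2}{S}\Big)
=4(S-n)\Big(\frac{F}{2S}+2S-n\Big)
\leq\frac18F+\frac{17}{4}S(S-n).
\]
Thus Theorem \ref{key} and \eqref{intsimons} give
\[
3\int_M(A-2B)\leq\int_M\bigg[\Big(\frac{13}{9}S-\frac{16}{15}
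+\frac{17}{4}\Big)|\nabla h|^2+\frac18F\bigg].
\]
Evaluating the left side by \eqref{PTb}, we obtain
\begin{equation}\label{upper}
\frac{11}{8}\int_MF\leq\int_M\bigg[\Big(\frac{13}{9}S+\frac{11}{60}\Big)
|\nabla h|^2+\frac34|\nabla S|^2\bigg].
\end{equation}
Now multiply \eqref{lower} by $\frac{11}{6}$. Applying first
\eqref{upper} and then \eqref{gradS} with $\delta=\frac{n}{15}$, we get
\begin{align*}
\frac{11}{6}\int_M(2n-S)|\nabla h|^2
&\leq\int_M\bigg[\Big(\frac{13}{9}S+\frac{11}{60}\Big)|\nabla h|^2
+\frac{17}{8}|\nabla S|^2\bigg]\\
&\leq\int_M\bigg[\frac{13}{9}S+\frac{11}{60}
+\frac{17}{4}\Big(\frac{16}{15}n-S\Big)\bigg]|\nabla h|^2.
\end{align*}
After multiplication by $180$, this becomes
\[
\int_M(175S-156n-33)|\nabla h|^2\leq0.
\]
Since $S\geq n\geq2$, we have $175S-156n-33\geq19n-33>0$. Hence
$\nabla h\equiv0$, and \eqref{intsimons} forces $S\equiv n$. By Theorem
\ref{first}, $M$ is a Clifford torus.
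\end{proof}

\end{document}
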